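\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}

\title{Uniform fixed point theorems for group actions on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0cm
\parskip 2mm

\begin{abstract}
Let $S$ be a finite, or just bounded, set of automorphisms of an affine building, possibly nondiscrete. We show that some word in $S$, of length bounded in terms of the type of the building, has translation length comparable to the joint minimal displacement of $S$. So the existence of a global fixed point can be tested on words of bounded length. We also prove the Berger--Wang identity in all types, and an exact formula in the classical types which involves only words of length cubic in the dimension.
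\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group acting on a tree has a fixed point as soon as its generators and their products in pairs have fixed points. This is due to Serre~\cite[Section I.6.5]{Serre}, and to Morgan and Shalen for $\R$-trees~\cite[Proposition II.2.15]{MS}. Under the stronger hypothesis that \emph{every} element fixes a point, the conclusion was extended to affine buildings of types $\tilde A_2$ and $\tilde C_2$ by Schillewaert, Struyve and Thomas~\cite{SST}, and recently to all types by Schillewaert~\cite{Sch}. We prove that in every affine building, as in a tree, words of bounded length suffice.

By the \emph{type} of an $n$-dimensional affine building $X$ we mean its finite Weyl group $W$, acting on $\R^n$ with no nonzero fixed vector. Buildings need not be discrete, thick or metrically complete. For a nonempty set $S$ of automorphisms of $X$, let $S^k$ be the set of products of $k$ elements of $S$, and put $L(S,x)=\sup_{s\in S}d(x,sx)$. We call $S$ \emph{bounded} if this is finite. Following Breuillard and Fujiwara~\cite{BF}, define
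\[
L(S)=\inf_{x\in X}L(S,x),\qquad \ell(S)=\lim_{k\to\infty}\frac{L(S^k,x)}{k},\qquad
\lambda_N(S)=\sup_{1\le k\le N}\ \sup_{g\in S^k}\frac{\tau(g)}{k},
\]
where $\tau(g)=\inf_x d(x,gx)$ is the translation length. The limit is also an infimum and does not depend on $x$. We have $\tau(g)=\ell(\{g\})$ and $\lambda_N(S)\le\ell(S)\le L(S)$; see~\cite[Lemma 1.1 and Section 3.1]{BF}.

\begin{thmi}\label{thm:main}
For each type $W$ there are constants $N=N(W)$ and $c=c(W)>0$ such that the following hold for every affine building $X$ of type $W$ and every bounded set $S$ of automorphisms of $X$.
\begin{enumerate}
\item $\lambda_N(S)\ge c\,L(S)$.
\item If every product of at most $N$ elements of $S$ has bounded orbits, then the group generated by $S$ fixes a point of the metric completion of $X$. If moreover $S$ is finite, it fixes a point of $X$.
\end{enumerate}
\end{thmi}

\begin{rmk}\label{rem:sharp}
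The set $S$ need not be closed under inverses, and the constants do not depend on its size. They cannot be chosen as for trees, where $N=2$ and $c=1$. The Coxeter generators of an irreducible affine Weyl group show that $N\ge n+1$, since any $n$ of them generate a finite group. If $W$ is dihedral of order $2m$, two rotations of the plane through $2\pi/m$ about distinct points show that $N\ge m$. For the reflections in the sides of an equilateral triangle with centre $o$ we have $L(S^2,o)=\sqrt3\,L(S)$, so $c\le\sqrt3/2$ in type $\tilde A_2$, whatever the value of $N$.
\end{rmk}

When $L(S)$ is replaced by $\ell(S)$, the constant can be taken arbitrarily close to $1$. This gives the analogue for buildings of the Berger--Wang theorem on the joint spectral radius of matrices~\cite{BW}.

\begin{thmi}\label{thm:BW}
For each type $W$, each $\eps\in(0,1)$ and each integer $q\ge1$ there is an $N=N(W,\eps,q)$ such that every set $S$ of at most $q$ automorphisms of an affine building of type $W$ satisfies $\lambda_N(S)\ge(1-\eps)\ell(S)$. In particular $\sup_N\lambda_N(S)=\ell(S)$ for every finite $S$.
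\end{thmi}

In the classical types there is an exact formula, provided we change the metric. Suppose $W$ is of type $B_n$, that is, $W$ is the group of signed permutation matrices. The sup norm on apartments then defines a metric $d_\infty$ on $X$. Let $L^\infty$, $\tau^\infty$ and $\lambda^\infty_N$ be the quantities above for this metric.

\begin{thmi}\label{thm:exact}
Let $X$ be an affine building whose finite Weyl group is of type $B_n$, and let $S=S^{-1}$ be a bounded set of type-preserving automorphisms of $X$. Then
\[
L^\infty(S)=\lambda^\infty_N(S)\qquad\text{for } N=2n^2(n+1).
\]
\end{thmi}

\begin{corollary}\label{cor:classical}
Let $S=S^{-1}$ be a bounded set of type-preserving automorphisms of a building of type $\tilde A_{n-1}$, $\tilde B_n$, $\tilde C_n$ or $\tilde D_n$. Then both parts of Theorem~\ref{thm:main} hold with $N=2n^2(n+1)$ and $c=1/\sqrt n$.
\end{corollary}

In the two types treated in~\cite{SST}, this gives $N=24$ for $\tilde C_2$ and $N=72$ for $\tilde A_2$.

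\begin{corollary}\label{cor:poly}
There is an absolute constant $K$ such that, if $W$ is crystallographic of rank $n$ and $S=S^{-1}$, then Theorem~\ref{thm:main}(2) holds with $N=Kn^3$.
\end{corollary}

So for crystallographic types and symmetric sets, the optimal word length lies between $n+1$ and $Kn^3$. We do not know its true order of growth. In the exceptional and noncrystallographic types our bound on $N$ is a tower of exponentials. We also do not know whether the dependence on $q$ in Theorem~\ref{thm:BW} is necessary.

We now compare these results with earlier work. Parreau~\cite[Corollaire 3]{Par03} proved the local-to-global statement for subgroups of reductive groups over certain valued fields which are generated by a bounded set. Breuillard and Fujiwara obtained a quantitative form for discrete Bruhat--Tits buildings~\cite[Theorem 7.16]{BF} and asked for one in arbitrary affine buildings (see also the introductions of~\cite{SST,HO}). Theorem~\ref{thm:main} provides it. They also proved the Berger--Wang identity for symmetric spaces of noncompact type, trees and hyperbolic spaces~\cite[Theorem 1.2]{BF}. The local-to-global statement for finitely generated groups was proved for discrete $2$-dimensional buildings by Norin, Osajda and Przytycki~\cite{NOP}, and for discrete buildings of classical type by Haettel and Osajda~\cite{HO}. The strongest earlier result for general buildings that we know of is the following.

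\begin{thm}[Theorem B of~\cite{Sch}]\label{thm:Sch}
Let a finitely generated group $G$ act isometrically on a finite-rank $\R$-building $X$, with finite linear image on the Euclidean factor of $X$. If every element of $G$ fixes a point of $X$, then so does $G$.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:Sch} involves all elements of $G$ and, as noted in~\cite{Sch}, it does not retain Parreau's hypothesis of bounded generation. Its proof uses random walks, Izeki's zero-drift theorem and the dimension reduction of Hou, Izeki, Ji, Karlsson and Wu~\cite{HIJKW}. Our proofs are deterministic and do not rely on it. The proofs of Theorems~\ref{thm:main} and~\ref{thm:BW} only need the linear parts of the automorphisms to lie in a finite group. They therefore also allow a Euclidean factor as in Theorem~\ref{thm:Sch}, with constants depending on the finite linear image.
\end{rmk}

Theorems~\ref{thm:main} and~\ref{thm:BW} are proved in Section~\ref{sec:proof}. Helly's theorem, which is used for related purposes in~\cite{BF,NOP}, reduces Theorem~\ref{thm:main} to sets of $n+1$ elements. The first main step is the inequality $L(S)\le C\ell(S)$. We obtain it from a convex function modelled on the extremal norms of Rota and Strang~\cite{RS}, built from $n$ generic polyhedral distances so that it has a single sharp minimum on each apartment. The second step finds, inside any long and nearly geodesic word, a subword $g$ with $d(o,g^2o)$ close to $2d(o,go)$. This way of detecting nonelliptic elements comes from~\cite[Lemma 3.2]{HIJKW} and~\cite{Sch}, where $g$ is random. We find $g$ by a Pliss-type selection of indices and the pigeonhole principle, in the spirit of Morris's use of recurrence for the Berger--Wang formula~\cite{Morris}. A variant of Parreau's displacement estimate~\cite[Th\'eor\`eme 4.1]{Par00} (see also~\cite{RC}) then bounds $\tau(g)$ from below.

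Theorem~\ref{thm:exact} is proved in Section~\ref{sec:classical}, by letting $S$ act through partial maps on the polar space at an optimal point. The use of the sup metric in classical types follows~\cite{HO}. The statement is an analogue of Breuillard's exact formula for the non-archimedean joint spectral radius~\cite[Theorem 7]{Br}.

We refer to~\cite{Par00} for affine buildings, to~\cite[Chapter 7]{Tits} for polar spaces and to~\cite{BH} for $\CAT(0)$ spaces.

\section{Local lemmas}\label{sec:local}

The first two lemmas of this section will be applied within a single apartment, and the third within the link of a single point.

Let $\Aff=\R^n$. For a finite set $\Phi\subset\Aff$, let $\PP(\Phi)$ be the set of functions
\[
f(x)=\max_{\phi\in\Phi'}\big(\langle\phi,x\rangle+c_\phi\big),\qquad \emptyset\ne\Phi'\subseteq\Phi,\quad c_\phi\in\R .
\]
A supremum of members of $\PP(\Phi)$ lies in $\PP(\Phi)$ provided it is finite. The sum of a member of $\PP(\Phi_1)$ and a member of $\PP(\Phi_2)$ lies in $\PP(\Phi_1+\Phi_2)$.

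\begin{lemma}\label{lem:hoffman}
There is a constant $H=H(\Phi)>0$ with the following property. If $f\in\PP(\Phi)$ is bounded below, then for every $x\in\Aff$ there is a minimiser $z$ of $f$ with $|x-z|\le H\,(f(x)-f(z))$.
\end{lemma}

\begin{proof}
The minimum $\mu$ is attained, as for any bounded linear programme. The minimisers are the solutions of the system $\langle\phi,z\rangle\le\mu-c_\phi$, $\phi\in\Phi'$. Hoffman's theorem~\cite{Hoffman} says that the distance from $x$ to the solution set of a consistent finite system of linear inequalities is at most a constant times the largest violation at $x$, the constant being independent of the right-hand sides. Here the largest violation is $f(x)-\mu$, and there are finitely many choices of $\Phi'$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\Gamma$ be a finite subgroup of $O(n)$. There are vectors $v_1,\dots,v_n\in\Aff$ of norm at most $1$ such that any function $f=f_1+\dots+f_n$ with $f_j\in\PP(\Gamma v_j)$ has at most one minimiser.
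\end{lemma}

\begin{proof}
Let $F$ be the field generated by the entries of the matrices in $\Gamma$. Choose the $v_j$ so that their $n^2$ coordinates are algebraically independent over $F$.

Suppose $f$ is minimal along a segment with midpoint $y$ and direction $u\neq0$. Each $f_j$ is convex and their sum is constant on the segment, so each $f_j$ is affine there. Let $\Phi_j\subseteq\Gamma v_j$ consist of the gradients of those affine functions defining $f_j$ which equal $f_j$ at $y$. These functions agree with $f_j$ along the whole segment. Hence the subspace
\[
U=\operatorname{span}\{\phi-\phi' : \phi,\phi'\in\Phi_j,\ 1\le j\le n\}
\]
is orthogonal to $u$. As $y$ is a minimiser, $0$ lies in the subdifferential $\sum_j\operatorname{conv}\Phi_j$. So if we pick any $\phi_j\in\Phi_j$, then $\phi_1+\dots+\phi_n\in U$.

Now $U$ has a basis consisting of at most $n-1$ differences $\phi-\phi'$, so some index $i$ does not contribute to this basis. Let $F_i$ be generated by $F$ and the coordinates of the $v_j$ with $j\ne i$. There is a nonzero $a\in F_i^n$ orthogonal to $U$. Writing $\phi_i=\gamma v_i$, we obtain
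\[
\langle\gamma^{-1}a,v_i\rangle=-\sum_{j\ne i}\langle a,\phi_j\rangle\in F_i .
\]
Since $\gamma^{-1}a$ is a nonzero vector of $F_i^n$, this contradicts algebraic independence.
\end{proof}

The last lemma is a quantitative form of Levitzki's theorem that a semigroup of nilpotent matrices is nilpotent. Its rank reduction is similar to one used by Shitov~\cite{Shitov}. Let $\MM$ be a matroid of finite rank, possibly infinite as a set, with closure operator $\cl$ and rank function $\rk$. A map $s\colon\MM\to\MM$ is \emph{strong} if $s(\cl B)\subseteq\cl(sB)$ for all $B\subseteq\MM$, and \emph{null} if $\rk(s\MM)=0$. Composites of strong maps are strong. We write $|w|$ for the length of a word $w$.

\begin{lemma}\label{lem:levitzki}
Let $\MM$ have rank at most $m$, and consider a set of strong maps whose images have rank at most $n$. If there are non-null words of every length in these maps, then there is a nonempty word of length at most $mn$ none of whose powers is null.
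\end{lemma}

\begin{proof}
Call a pair of invariant flats $Z\subseteq U$ \emph{persistent} if there are words of every length which do not map $U$ into $Z$. The pair $\cl\emptyset\subseteq\MM$ is persistent. Choose a persistent pair with $\rk U-\rk Z$ minimal. No invariant flat $V$ lies strictly between $Z$ and $U$. Indeed, by minimality all long words would map $U$ into $V$ and $V$ into $Z$, contradicting persistence. Replace $\MM$ by the matroid on $U$ with closure $B\mapsto\cl(B\cup Z)$. The hypotheses still hold, and a word which is not null on the new matroid is not null on the old one. So we may assume that $\cl\emptyset$ and $\MM$ are the only invariant flats.

Let $w$ be a non-null word and take $p\in w\MM\setminus\cl\emptyset$. The flats $\cl\{zp:|z|\le k\}$, for $k=0,1,\dots$, increase strictly until they become invariant. So they reach $\MM$ by $k=m-1$. As $w$ is strong and not null, there is a word $z$ with $|z|\le m-1$ such that $wzw$ is not null. Put $v=wz$.

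Suppose some power of $v$ is null. Let $j\ge2$ be least such that $v^jw$ is null, and put $w'=v^{j-1}w$. The flats $V_i=\cl(v^iw\MM)$ satisfy $V_{i+1}=\cl(vV_i)$, and they decrease because $v^{i+1}w=v^iwzw$. Write $r_i=\rk V_i$. The flat $V_i$ is spanned by $V_{i+1}$ and $r_i-r_{i+1}$ further elements. Applying $v$ gives $r_{i+1}-r_{i+2}\le r_i-r_{i+1}$. Since $r_j=0$, it follows that $r_0\ge jr_{j-1}$. Also $|w'|+m-1\le j(|w|+m-1)$. Thus replacing $w$ by $w'$ lowers the rank of the image and does not increase
\[
(|w|+m-1)\,\rk(w\MM).
\]
Start with a non-null letter, for which this quantity is at most $mn$, and iterate. The process stops at a word $v$ with no null power, and $|v|\le|w|+m-1\le mn$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $X$ be an affine building of type $W$ in the sense of~\cite[Section 1.2]{Par00}, with apartments modelled on $\Aff$. We use the following facts from~\cite[Sections 1 and 2]{Par00}.
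\begin{enumerate}
\item[(B1)] On the intersection of two apartments, their charts differ by an affine map with linear part in $W$.
\item[(B2)] Any two sector germs lie in a common apartment. In particular so do a sector germ and a point.
\item[(B3)] The Euclidean metrics of the apartments define a $\CAT(0)$ metric $d$ on $X$.
\end{enumerate}
We also use two results of Struyve. First, $X$ embeds equivariantly in its ultrapower, which is a metrically complete building of the same type~\cite[Lemma 4.4]{Struyve}. Second, a finitely generated group acting on $X$ with bounded orbits fixes a point of $X$~\cite[Main Result 1]{Struyve}.

As in~\cite{SST}, an \emph{automorphism} is an isometry preserving the sets of apartments and of facets. Read in charts, its restriction to an apartment has linear part in the normaliser $\Gamma$ of $W$ in $O(n)$. It is \emph{type-preserving} if this linear part is in $W$. All we need about $\Gamma$ is that it is a finite group containing $W$, $-1$ and the linear parts of the automorphisms under consideration.

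Section~\ref{sec:polyhedral} introduces the distances we work with. In Section~\ref{sec:reductions} we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:BW} and Proposition~\ref{prop:growth}. The proposition is proved in Section~\ref{sec:growth}, and Theorem~\ref{thm:BW} in Sections~\ref{sec:closing} and~\ref{sec:end}.

\subsection{Polyhedral distances}\label{sec:polyhedral}

Let $\Omega\subset\Aff$ be a nonempty finite $\Gamma$-invariant set. For $x,y\in X$ put
\[
d_\Omega(x,y)=\max_{v\in\Omega}\langle v,y-x\rangle,
\]
computed in any apartment containing $x$ and $y$. By (B1) this is well defined. It is symmetric, nonnegative, invariant under automorphisms and additive along geodesics, and it is at most a constant multiple of $d$. The first part of the next lemma is a known property of the vector-valued distance (compare~\cite[Section 5.2]{Cornut}). We include the short proof.

\begin{lemma}\label{lem:convex}
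The function $d_\Omega$ satisfies the triangle inequality and is convex on $X\times X$. For any apartments $\App$ and $\App'$, its restriction to $\App\times\App'$ lies in $\PP(\Omega\times\Omega)$.
\end{lemma}

\begin{proof}
Let $x,y,z\in X$. By (B2) and compactness there is a subdivision $y=y_0,\dots,y_k=z$ of $[y,z]$ such that each $[y_i,y_{i+1}]$ lies in an apartment with $x$. Summing the inequalities $d_\Omega(x,y_{i+1})-d_\Omega(x,y_i)\le d_\Omega(y_i,y_{i+1})$ gives the triangle inequality. In particular $d_\Omega$ is Lipschitz.

If $m_i$ is the midpoint of $[x,y_i]$, then $d_\Omega(m_i,m_{i+1})=\frac12d_\Omega(y_i,y_{i+1})$. Hence $d_\Omega(m_0,m_k)\le\frac12d_\Omega(y,z)$. Given segments $[a,b]$ and $[a',b']$, compare each of their midpoints with the midpoint of $[a,b']$ in this way. This proves midpoint convexity, and so convexity.

Finally let $(x,y)\in\App\times\App'$. Choose a sector germ of $\App$ at $x$ and one of $\App'$ at $y$. They lie in a common apartment. So by (B1), $d_\Omega$ agrees with a member of $\PP(\Omega\times\Omega)$ on an open subset of $\App\times\App'$ whose closure contains $(x,y)$. Thus on a dense open set, $d_\Omega$ is locally affine with gradient in $\Omega\times\Omega$. By convexity each of these affine pieces is a lower bound for $d_\Omega$ on all of $\App\times\App'$. By continuity $d_\Omega$ is their maximum.
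\end{proof}

For a bounded set $S$ put $F_S(x)=\sup_{s\in S}d_\Omega(x,sx)$ and $L_\Omega(S)=\inf F_S$. The function $F_S$ is convex and Lipschitz, so it extends to the completion $\widehat X$ of $X$, with the same infimum. By Lemma~\ref{lem:convex}, its restriction to every apartment lies in $\PP(\Omega+\Omega)$.

\begin{lemma}\label{lem:errorbound}
Let $H=H(\Omega+\Omega)$. For all $x,y\in X$ there is a $z\in X$ such that
\[
F_S(z)\le F_S(y)\qquad\text{and}\qquad d(x,z)\le H\,\big(F_S(x)-L_\Omega(S)\big).
\]
Moreover $F_S$ attains its infimum on $\widehat X$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:hoffman} in an apartment containing $x$ and $y$. Using it repeatedly, we obtain points $x_k$ with $F_S(x_k)\le L_\Omega(S)+2^{-k}$ and $d(x_k,x_{k+1})\le2^{-k}H$. Their limit in $\widehat X$ is a minimiser.
\end{proof}

\subsection{Reductions}\label{sec:reductions}

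\begin{lemma}\label{lem:helly}
For every bounded $S$ we have $L_\Omega(S)=\sup\{L_\Omega(T):T\subseteq S,\ |T|\le n+1\}$.
\end{lemma}

\begin{proof}
Compact subsets of a complete $n$-dimensional affine building have topological dimension at most $n$, by~\cite[Corollary 6.1.1]{KL} and~\cite[Theorem A]{Kleiner}. The same is then true of $X$, which embeds in its ultrapower. So Helly's theorem holds in $X$ in the following form~\cite{Ivanov}: finitely many convex sets have a common point if any $n+1$ of them do.

Let $\mu$ exceed the supremum in the statement, and fix $o\in X$. By Helly's theorem, for each finite $T\subseteq S$ there is a point at which $F_T\le\mu$. By Lemma~\ref{lem:errorbound} there is such a point within distance $HF_S(o)$ of $o$. Hence the sets
\[
\{z\in\widehat X: F_T(z)\le\mu,\ d(o,z)\le HF_S(o)\}
\]
are bounded, closed and convex, and have the finite intersection property. In a complete $\CAT(0)$ space such sets have a common point~\cite[Theorem 14]{Monod}. Thus $L_\Omega(S)\le\mu$. The reverse inequality is clear.
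\end{proof}

\begin{prop}\label{prop:growth}
There is a constant $C=C(W)\ge1$ such that $L(S)\le C\ell(S)$ for every bounded set $S$ of automorphisms of $X$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:growth} and Theorem~\ref{thm:BW}]
Choose $\Omega$ to be a set of unit vectors which is dense enough that $\frac12d\le d_\Omega\le d$. Let $N=N(W,\frac12,n+1)$. For $T\subseteq S$ with $|T|\le n+1$,
\[
\lambda_N(S)\ge\lambda_N(T)\ge\frac{\ell(T)}2\ge\frac{L(T)}{2C}\ge\frac{L_\Omega(T)}{2C}.
\]
By Lemma~\ref{lem:helly} we obtain $\lambda_N(S)\ge L_\Omega(S)/2C\ge L(S)/4C$, which proves (1).

Under the hypothesis of (2) we have $\lambda_N(S)=0$, so $L(S)=0$. By Lemma~\ref{lem:errorbound}, $S$ fixes a point of $\widehat X$. In particular $\langle S\rangle$ has bounded orbits. If $S$ is finite, Struyve's theorem gives a fixed point in $X$.
\end{proof}

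\subsection{Linear growth}\label{sec:growth}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $v_1,\dots,v_n$ be given by Lemma~\ref{lem:generic}. Put $\Omega_j=\Gamma v_j$, so that $d_{\Omega_j}\le d$, and let $H=H(\Omega_1+\dots+\Omega_n)$. Fix $o\in X$ and $\mu>\ell(S)$. With $S^0=\{1\}$, define
\[
f_j(x)=\sup_{k\ge0}\ \sup_{w\in S^k}\big(d_{\Omega_j}(x,wo)-k\mu\big),\qquad f=f_1+\dots+f_n .
\]
Each $f_j$ is nonnegative, and it is finite because $L(S^k,o)\le k\mu$ for large $k$. For $s\in S$ we have $d_{\Omega_j}(s^{-1}x,wo)=d_{\Omega_j}(x,swo)$. Hence
\begin{equation}\label{eq:subinvariant}
f(s^{-1}x)\le f(x)+n\mu .
\end{equation}

By Lemma~\ref{lem:convex}, the restriction of $f_j$ to any apartment lies in $\PP(\Omega_j)$. By Lemmas~\ref{lem:hoffman} and~\ref{lem:generic}, the restriction of $f$ to an apartment therefore has exactly one minimiser $z$, and $d(x,z)\le H(f(x)-\inf_Xf)$ for all $x$ in that apartment. Any two points $x,y$ of $X$ lie in an apartment, so
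\[
d(x,y)\le H\big(f(x)+f(y)-2\inf\nolimits_X f\big).
\]
Now let $\eta>0$ and choose $x$ with $f(x)\le\inf_Xf+\eta$. Taking $y=s^{-1}x$ and using~\eqref{eq:subinvariant}, we find $d(x,sx)\le H(n\mu+2\eta)$ for all $s\in S$. Letting $\eta\to0$ and $\mu\to\ell(S)$ gives $L(S)\le nH\ell(S)$.
\end{proof}

\subsection{Closing up a word}\label{sec:closing}

The next lemma holds in any $\CAT(0)$ space. Recall that there the midpoint $m$ of $[y,z]$ satisfies
\begin{equation}\label{eq:CN}
d(x,m)^2\le\tfrac12d(x,y)^2+\tfrac12d(x,z)^2-\tfrac14d(y,z)^2 .
\end{equation}

\begin{lemma}\label{lem:closing}
Let $\theta\in(0,1)$ and $\delta=\theta^2/96$. Let $T$ be a finite set of isometries of a $\CAT(0)$ space, let $o$ be a point, and let $R>0$ satisfy $L(T,o)\le R$. Suppose that $M\ge2|T|+4$ and that $t_1,\dots,t_M\in T$ satisfy
\[
d(o,t_1\cdots t_Mo)\ge(1-\delta)MR .
\]
Then there are $i<j$ such that $g=t_{i+1}\cdots t_j$ satisfies $d(o,g^2o)\ge2(1-\theta)(j-i)R$.
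\end{lemma}

\begin{proof}
Rescale so that $R=1$, and put $\eta=\theta^2/16=6\delta$. Let $u_l=t_1\cdots t_l$ and $x_l=u_lo$, with $x_0=o$. For $1\le l\le M$ set
\[
a_l=1-d(x_0,x_l)+d(x_0,x_{l-1}),\qquad b_l=1-d(x_M,x_{l-1})+d(x_M,x_l).
\]
These numbers are nonnegative, and each of the two sequences has sum at most $\delta M$. Call $i\in\{1,\dots,M-1\}$ \emph{good} if
\begin{enumerate}
\item[(i)] $b_{i+1}+\dots+b_l\le\eta(l-i)$ whenever $i<l\le M$;
\item[(ii)] $a_{l+1}+\dots+a_i\le\eta(i-l)$ whenever $0\le l<i$; and
\item[(iii)] $b_i\le\eta$.
\end{enumerate}
At most $\delta M/\eta$ indices fail (i). To see this, take the least such $i$ and an $l$ witnessing the failure. Discard $i,\dots,l-1$ and repeat among the indices from $l$ on. Each discarded block has size less than $1/\eta$ times the corresponding sum of $b$'s, and these sums do not overlap. By symmetry the same bound holds for (ii), and it clearly holds for (iii). So there are at least $M/2-1>|T|$ good indices. Choose good $i<j$ with $t_{i+1}=t_{j+1}$. Put $k=j-i$ and $h=u_ju_i^{-1}=u_igu_i^{-1}$. Then $hx_i=x_j$ and $hx_{i+1}=x_{j+1}$.

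Let $y$ be the point of $[x_i,x_j]$ a fraction $1/k$ of the way from $x_i$. By (i) and convexity of $d(x_M,\cdot)$, both $z=y$ and $z=x_{i+1}$ satisfy
\[
d(x_i,z)\le1\qquad\text{and}\qquad d(x_M,z)\le d(x_M,x_i)-(1-\eta).
\]
The midpoint of $[y,x_{i+1}]$ also satisfies the second inequality, so its distance from $x_i$ is at least $1-\eta$. By~\eqref{eq:CN}, $d(y,x_{i+1})^2\le4(1-(1-\eta)^2)\le8\eta$. Hence $d(hy,x_{j+1})\le3\sqrt\eta$.

Let $y'$ be the point of $[x_i,x_j]$ a fraction $1/k$ of the way from $x_j$. The same argument, using $x_0$ and condition (ii) for $j$, gives $d(y',x_{j-1})\le3\sqrt\eta$. By (i) and (iii) for $j$ we have $d(x_{j-1},x_{j+1})\ge2-b_j-b_{j+1}\ge2-2\eta$. Therefore
\[
d(y',hy)\ge2-2\eta-6\sqrt\eta\ge2-8\sqrt\eta=2(1-\theta).
\]
The points $y'$ and $hy$ lie a fraction $1/k$ of the way along $[x_j,x_i]$ and $[x_j,h^2x_i]$ respectively. By the $\CAT(0)$ inequality, $d(o,g^2o)=d(x_i,h^2x_i)\ge k\,d(y',hy)$, as required.
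\end{proof}

We now return to the building, where an almost straight pair of steps forces a large translation length.

\begin{lemma}\label{lem:straight}
For each $\eps\in(0,1)$ there is a $\theta=\theta(W,\eps)\in(0,1)$ such that, for any automorphism $g$, any $o\in X$ and any $R>0$,
\[
d(o,go)\le R\ \text{ and }\ d(o,g^2o)\ge2(1-\theta)R\qquad\Longrightarrow\qquad\tau(g)\ge(1-\eps)R .
\]
\end{lemma}

\begin{proof}
Choose a $\Gamma$-invariant finite set $\Omega$ of unit vectors with $(1-\eps/3)d\le d_\Omega\le d$, and let $H=H(\Omega+\Omega)$. Fix an integer $k\ge6H/\eps$. Put $\sigma=\eps/3k$ and $\theta=\sigma^2/2$.

Let $D_i=d(o,g^io)$. By~\eqref{eq:CN}, the point $g^io$ is within $\sigma R$ of the midpoint of $[g^{i-1}o,g^{i+1}o]$. Convexity of $d(o,\cdot)$ then gives
\[
D_{i+1}-D_i\ge D_i-D_{i-1}-2\sigma R .
\]
As $D_1\ge D_2/2\ge(1-\sigma)R$, we obtain $D_{i+1}-D_i\ge(1-(2i+1)\sigma)R$. Summing, $D_k\ge(k-k^2\sigma)R=(1-\eps/3)kR$.

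Let $y\in X$. Lemma~\ref{lem:errorbound}, applied to $S=\{g\}$, gives a point $z$ with $d_\Omega(z,gz)\le d(y,gy)$ and $d(o,z)\le HR$. Hence
\[
(1-\eps/3)^2kR\le d_\Omega(o,g^ko)\le k\,d(y,gy)+2HR .
\]
Thus $d(y,gy)\ge\big((1-\eps/3)^2-\eps/3\big)R\ge(1-\eps)R$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:BW}}\label{sec:end}

Let $C$ be as in Proposition~\ref{prop:growth}, let $\theta=\theta(W,\eps)$ and let $\delta=\theta^2/96$. Choose $I$ with $(1-\delta)^I<1/2C$, and define
\[
m_0=1,\qquad m_{i+1}=(2q^{m_i}+4)\,m_i,\qquad N=m_I .
\]
Let $|S|\le q$. We may assume that $\ell=\ell(S)>0$. By Proposition~\ref{prop:growth} there is a point $o$ with $L(S,o)\le2C\ell$. The numbers $r_i=L(S^{m_i},o)/m_i$ all lie in $[\ell,2C\ell]$. So there is an $i<I$ with $r_{i+1}\ge(1-\delta)r_i$.

This says that the hypotheses of Lemma~\ref{lem:closing} hold with $T=S^{m_i}$, $R=m_ir_i$ and $M=2q^{m_i}+4$. We obtain $g\in T^k$, for some $k\le M$, with $d(o,go)\le kR$ and $d(o,g^2o)\ge2(1-\theta)kR$. By Lemma~\ref{lem:straight},
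\[
\tau(g)\ge(1-\eps)kR\ge(1-\eps)km_i\,\ell .
\]
Since $g\in S^{km_i}$ and $km_i\le N$, this proves Theorem~\ref{thm:BW}, and with it Theorem~\ref{thm:main}. \qed

\section{Buildings of classical type}\label{sec:classical}

In Sections~\ref{sec:transport} and~\ref{sec:exact}, $W$ is the group of signed permutation matrices and all automorphisms are type-preserving. We may therefore apply Section~\ref{sec:proof} with $\Gamma=W$. Write $d^{(j)}$ for $d_\Omega$ with $\Omega=W(e_1+\dots+e_j)$. Thus $d^{(j)}(x,y)$ is the sum of the $j$ largest absolute values of the coordinates of $y-x$, and $d^{(1)}=d_\infty$.

\subsection{Transport of directions}\label{sec:transport}

The link of $x\in X$ is a spherical building of type $B_n$. It is therefore the flag complex of a polar space of rank $n$, not necessarily thick. Let $P_x$ be the set of points of this polar space. In an apartment with origin $x$, the points are the directions $\pm e_i$, and the singular subspaces are spanned by sets of these with no opposite pair. For $p\in P_x$ and small $\eps>0$, let $x+\eps p$ be the point at distance $\eps$ along a segment with direction $p$. Any two such segments agree near $x$.

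Write $p\perp q$ if $p$ and $q$ are not opposite. A singular subspace $U$ is a generalised projective space, so its subspaces are the flats of a matroid on $U$. For each point $p$, the set $p^\perp\cap U$ is a subspace. In an apartment containing $p$ and $U$, we have $p\perp U$ if and only if $-p\notin U$. It follows that
\begin{equation}\label{eq:span}
\text{the span of a subset $B$ of a singular subspace is } B^{\perp\perp}.
\end{equation}
Indeed, if $U$ is this span then $B^\perp=U^\perp$. If $p\notin U$, then the point $-p$ in an apartment containing $p$ and $U$ lies in $U^\perp$ and is opposite $p$.

Let $y\ne x$ and $r=d_\infty(x,y)$. In an apartment with origin $x$ containing $y$, let $E(x,y)\subseteq P_x$ be the singular subspace spanned by the directions $\pm e_i$ with $\pm y_i=r$. It is a vertex of the smallest simplex of the link containing the direction of $y$, so it does not depend on the apartment. Its rank is the number of coordinates of $y-x$ of absolute value $r$.

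\begin{lemma}\label{lem:move}
Let $p\in P_x$. For all sufficiently small $\eps>0$ the following hold.
\begin{enumerate}
\item If $p\perp E(x,y)$, then $d_\infty(x+\eps p,y)\le r$. The number of coordinates of $y-(x+\eps p)$ of absolute value $r$ is at most $\rk E(x,y)$, and is smaller if $p\in E(x,y)$.
\item Otherwise $d_\infty(x+\eps p,y)=r+\eps$, and $E(y,x+\eps p)$ is a single point of $E(y,x)$ which does not depend on $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B2) we may work in one apartment, with $x=0$ and $p=e_1$. Only the first coordinate changes, from $y_1$ to $y_1-\eps$. In case (1) we have $-r<y_1\le r$, with $y_1=r$ exactly when $p\in E(x,y)$. In case (2) we have $y_1=-r$.
\end{proof}

Let $\pi_{xy}(p)\in E(y,x)$ be the point given by case (2). In case (1) put $\pi_{xy}(p)=0$, where $0$ is a new symbol which is opposite to nothing.

\begin{lemma}\label{lem:transport}
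Let $x\ne y$ and $q\in P_y$.
\begin{enumerate}
\item For $p\in P_x$, the point $\pi_{xy}(p)$ is opposite $q$ if and only if $p$ is opposite $\pi_{yx}(q)$.
\item If $E(y,z)=\{q\}$ and $\pi_{yx}(q)\ne0$, then $d_\infty(x,z)=d_\infty(x,y)+d_\infty(y,z)$ and $E(x,z)=\{\pi_{yx}(q)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=d_\infty(x,y)$. For (1), consider the equation
\begin{equation}\label{eq:adjoint}
d_\infty(x+\eps p,\,y+\delta q)=r+\eps+\delta .
\end{equation}
If it holds for one pair $\eps,\delta>0$, then by the triangle inequality it holds for all smaller nonnegative pairs. Apply Lemma~\ref{lem:move} first at $x$ and then at $y$. This shows that~\eqref{eq:adjoint} holds for some $\eps,\delta>0$ if and only if $\pi_{xy}(p)$ is opposite $q$. As~\eqref{eq:adjoint} is symmetric in $(x,p)$ and $(y,q)$, part (1) follows.

For (2), let $r'=d_\infty(y,z)$. Take an apartment with origin $y$ which contains $z$ and an initial segment of $[y,x]$, and in which $q=e_1$. Since $\pi_{yx}(q)\ne0$, we have $-e_1\in E(y,x)$. So for small $t>0$, the point $x_t$ a fraction $t$ of the way along $[y,x]$ has first coordinate $-tr$. Thus $d_\infty(x_t,z)\ge r'+tr$. By convexity $d_\infty(x,z)\ge r'+r$, and so equality holds.

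Now let $p'\in E(x,z)$ and let $p\in P_x$ be any point opposite $p'$. For small $\eps,\delta>0$ we have $d_\infty(x+\eps p,z)=r+r'+\eps$ by Lemma~\ref{lem:move}. We also have $d_\infty(y+\delta q,z)=r'-\delta$, because $E(y,z)=\{q\}$. The triangle inequality now gives~\eqref{eq:adjoint}, so $p$ is opposite $\pi_{yx}(q)$. Taking $p=-p'$ in an apartment of the link containing $p'$ and $\pi_{yx}(q)$, we conclude that $p'=\pi_{yx}(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

The triangle inequality gives $\lambda_N^\infty(S)\le L^\infty(S)$. For the converse, Lemma~\ref{lem:helly} allows us to replace $S$ by $T\cup T^{-1}$ with $|T|\le n+1$. So assume that $|S|\le2(n+1)$ and that $L=L^\infty(S)>0$. The metric $d_\infty$ on the ultrapower of $X$ is the limit of $d_\infty$ on $X$. Hence passing to the ultrapower changes neither $L$ nor the translation lengths $\tau^\infty$, and we may assume that $X$ is complete.

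By Lemma~\ref{lem:errorbound} there are points $x$ with $\max_sd_\infty(x,sx)=L$. For such a point, let $\rho_x(s)$ be the number of coordinates of $sx-x$ of absolute value $L$. Then $\rho_x(s^{-1})=\rho_x(s)$, and $\rho_x(s)\ge j$ if and only if $d^{(j)}(x,sx)=jL$. We choose $x$ so that $\sum_s\rho_x(s)$ is as small as possible. Let $S_0=\{s\in S:\rho_x(s)>0\}$, which is nonempty and symmetric. For $s\in S_0$ put $E_s=E(x,sx)$ and define
\[
\bar s\colon P_x\cup\{0\}\to E_s\cup\{0\},\qquad \bar s(p)=\pi_{sx,x}(sp),\quad\bar s(0)=0 .
\]
Then $\bar s(p)=0$ if and only if $p\perp E_{s^{-1}}$. For a word $w=s_1\cdots s_k$ in $S_0$ put $\bar w=\bar s_1\circ\dots\circ\bar s_k$.

\begin{lemma}\label{lem:tight}
If $\bar w(p)\ne0$ for some $p\in P_x$, then $d_\infty(x,wx)=|w|L$.
\end{lemma}

\begin{proof}
Suppose $E(x,z)=\{q\}$ and $\bar s(q)\ne0$. Lemma~\ref{lem:transport}(2), applied to the points $x$, $sx$ and $sz$, gives $d_\infty(x,sz)=L+d_\infty(x,z)$ and $E(x,sz)=\{\bar s(q)\}$. Starting from $z=x+\eps p$, we find by induction that $d_\infty(x,wz)=|w|L+\eps$. Hence $d_\infty(x,wx)\ge|w|L$. The reverse inequality is the triangle inequality.
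\end{proof}

\begin{lemma}\label{lem:nonzero}
For every $t\in S_0$ and $p\in E_t$ there is an $s\in S_0$ with $\bar s(p)\ne0$.
\end{lemma}

\begin{proof}
Otherwise $p\perp E_s$ for all $s\in S_0$. Put $x'=x+\eps p$ and $x''=x+2\eps p$ with $\eps$ small. For $s\in S$, the pair $(x',sx')$ is the midpoint in $X\times X$ of $(x'',sx)$ and $(x,sx'')$. By Lemma~\ref{lem:convex},
\[
d^{(j)}(x',sx')\le\tfrac12d^{(j)}(x'',sx)+\tfrac12d^{(j)}(x'',s^{-1}x).
\]
We bound the right-hand side by Lemma~\ref{lem:move}(1) if $s\in S_0$, and by continuity if $s\notin S_0$. It is at most $jL$ for all $j$, and it is less than $jL$ for $j>\rho_x(s)$. As $p\in E_t$, it is also less than $jL$ when $s=t$ and $j=\rho_x(t)$. So $x'$ is again a minimiser, with $\rho_{x'}(s)\le\rho_x(s)$ for all $s$ and $\rho_{x'}(t)<\rho_x(t)$. This contradicts the choice of $x$.
\end{proof}

Let $\MM$ be the direct sum of the matroids $E_s$, for $s\in S_0$, together with a loop $0$. Its rank is at most $n|S|\le2n(n+1)$. Regard $\bar s$ as a map from $\MM$ to itself which takes its nonzero values in the summand $E_s$. Its image has rank at most $n$.

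We claim that $\bar s$ is strong. By Lemma~\ref{lem:transport}(1), $\bar s(p)\perp q$ if and only if $p\perp\overline{s^{-1}}(q)$. Let $p$ lie in the span of $B\subseteq E_t$, and let $q\perp\bar s(B)$. Then $\overline{s^{-1}}(q)\perp B$, so $\overline{s^{-1}}(q)\perp p$, and so $q\perp\bar s(p)$. By~\eqref{eq:span}, $\bar s(p)$ lies in the closure of $\bar s(B)$. This proves the claim.

By Lemma~\ref{lem:nonzero} there are non-null words of every length. So Lemma~\ref{lem:levitzki} gives a word $w$ in $S_0$, with $1\le|w|\le2n^2(n+1)$, such that no power of $\bar w$ is null. By Lemma~\ref{lem:tight}, $d_\infty(x,w^kx)=k|w|L$ for all $k\ge1$. For any $y\in X$ we have $d_\infty(x,w^kx)\le k\,d_\infty(y,wy)+2d_\infty(x,y)$. Hence $\tau^\infty(w)\ge|w|L$, and the proof is complete. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
In type $\tilde A_{n-1}$, replace $X$ by $X\times\R$ with the trivial action on $\R$. The Weyl group then acts on $\R^n$ by permutation matrices, and $L$ and $\tau$ are unchanged. In all cases the Weyl group is now contained in the group of signed permutation matrices. Enlarging the atlas makes $X$ a building, in general not thick, for this larger group. Since $d/\sqrt n\le d_\infty\le d$, Theorem~\ref{thm:exact} gives
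\[
\lambda_N(S)\ge\lambda_N^\infty(S)=L^\infty(S)\ge L(S)/\sqrt n .
\]
Part (2) follows from this as in Section~\ref{sec:reductions}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Irreducible crystallographic types of rank greater than $8$ are classical, and there are finitely many of smaller rank. So by Theorem~\ref{thm:main} and Corollary~\ref{cor:classical}, there is a $K'$ such that $N=K'n^3$ suffices when $W$ is irreducible and $S$ is type-preserving.

In general $X$ is a product of buildings $X_i$ of irreducible types and ranks $n_i$; see~\cite[Section 4.3]{KL} and~\cite[Section 2]{Par00}. The group $G=\langle S\rangle$ acts on the Coxeter diagram of $W$. Let $G_i$ be the subgroup fixing each node of the $i$th component, so that $G_i$ acts on $X_i$ preserving types. A connected diagram has at most $6$ automorphisms, so $G_i$ has index $k_i\le6n/n_i$. By Schreier's lemma, $G_i$ is generated by the set $S_i$ of its elements of length at most $2k_i$ in $S$. This set is bounded and symmetric.

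A word of length at most $K'n_i^3$ in $S_i$ has length at most $12K'n^3$ in $S$. If all words of that length in $S$ have bounded orbits, then each $G_i$ has bounded orbits on $X_i$. So $\bigcap_iG_i$ has bounded orbits on $X$, and since it has finite index, so does $G$. Hence $G$ fixes a point of $\widehat X$ by~\cite[Corollary II.2.8]{BH}, and a point of $X$ by Struyve's theorem if $S$ is finite. We may take $K=12K'$.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BW} M.~A. Berger and Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992), 21--27.

\bibitem{Br} E.~Breuillard, \emph{On the joint spectral radius}, arXiv:2103.09089.

\bibitem{BF} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

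\bibitem{Cornut} C.~Cornut, \emph{Filtrations and buildings}, arXiv:1411.5567.

\bibitem{HO} T.~Haettel and D.~Osajda, \emph{Locally elliptic actions, torsion groups, and nonpositively curved spaces}, arXiv:2110.12431.

\bibitem{Hoffman} A.~J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

\bibitem{HIJKW} J.~Hou, H.~Izeki, R.~Ji, A.~Karlsson and Y.~Wu, \emph{Torsion subgroups and fixed-point rigidity in CAT(0) geometry}, arXiv:2603.26158.

\bibitem{Ivanov} S.~Ivanov, \emph{On Helly's theorem in geodesic spaces}, Electron. Res. Announc. Math. Sci. 21 (2014), 109--112.

\bibitem{Kleiner} B.~Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999), 409--456.

\bibitem{KL} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. 86 (1997), 115--197.

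\bibitem{Monod} N.~Monod, \emph{Superrigidity for irreducible lattices and geometric splitting}, J. Amer. Math. Soc. 19 (2006), 781--814.

\bibitem{MS} J.~W. Morgan and P.~B. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984), 401--476.

\bibitem{Morris} I.~D. Morris, \emph{The generalised Berger--Wang formula and the spectral radius of linear cocycles}, J. Funct. Anal. 262 (2012), 811--824.

\bibitem{NOP} S.~Norin, D.~Osajda and P.~Przytycki, \emph{Torsion groups do not act on 2-dimensional CAT(0) complexes}, Duke Math. J. 171 (2022), 1379--1415.

\bibitem{Par00} A.~Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. 262 (2000), 263--302.

\bibitem{Par03} A.~Parreau, \emph{Sous-groupes elliptiques de groupes lin\'eaires sur un corps valu\'e}, J. Lie Theory 13 (2003), 271--278.

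\bibitem{RC} C.~Ramos-Cuevas, \emph{On the displacement function of isometries of Euclidean buildings}, arXiv:1405.0895.

\bibitem{RS} G.-C. Rota and G.~Strang, \emph{A note on the joint spectral radius}, Indag. Math. 22 (1960), 379--381.

\bibitem{Sch} J.~Schillewaert, \emph{A local-to-global fixed point theorem for CAT(0) spaces with a uniform elliptic gap}, arXiv:2610.41468.

\bibitem{SST} J.~Schillewaert, K.~Struyve and A.~Thomas, \emph{Fixed points for group actions on 2-dimensional affine buildings}, arXiv:2003.00681.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Shitov} Y.~Shitov, \emph{An improved bound for the lengths of matrix algebras}, Algebra Number Theory 13 (2019), 1501--1507.

\bibitem{Struyve} K.~Struyve, \emph{(Non)-completeness of $\R$-buildings and fixed point theorems}, Groups Geom. Dyn. 5 (2011), 177--188.

\bibitem{Tits} J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.

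\end{thebibliography}

\end{document}
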